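\documentclass[a4paper,12pt]{article}
\usepackage{amsmath}
\usepackage{latexsym}
\numberwithin{equation}{section}

\def\R{{\bf R}}
\def\d{\displaystyle}
\def\e{{\varepsilon}}
\def\p{\partial}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]

\title{A short proof of the combined effect\\
for semilinear wave equations\\ in one space dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and self-contained proof of the sharp lifespan estimates
of Morisawa, Sasaki and Takamura for $u_{tt}-u_{xx}=A|u_t|^p+B|u|^q$ with any $p,q>1$.
All the lower bounds follow from one estimate of the nonlinear term in $L^1\cap L^\infty$.
All the upper bounds follow from the positivity of $u_t$ in one characteristic strip
and a doubling argument on the time axis.
When the initial speed has zero total integral,
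the proof gives the sharp upper bound for all non-trivial data.
\end{abstract}

\section{Introduction}

This paper is concerned with the problem
\begin{equation}
\label{IVP}
\left\{
\begin{array}{ll}
u_{tt}-u_{xx}=A|u_t|^p+B|u|^q & \mbox{in}\quad\R\times(0,T),\\
u(x,0)=\e f(x),\ u_t(x,0)=\e g(x), & x\in\R,
\end{array}
\right.
\end{equation}
where $p,q>1$, $A,B>0$, the data $f,g$ have compact support and $\e>0$ is small.
The lifespan $T(\e)$ is the supremum of all $T$ for which
(\ref{IVP}) has a classical solution $u\in C^2(\R\times[0,T])$.
Put
\[
m:=\min\{p,q\}.
\]
We shall prove that
\begin{equation}
\label{lifespan_non-zero}
T(\e)\sim\min\{\e^{-(p-1)},\e^{-(q-1)/2}\}
\quad\mbox{if}\ \int_\R g(x)dx>0
\end{equation}
and, unless $f\equiv g\equiv0$,
\begin{equation}
\label{lifespan_zero}
T(\e)\sim\min\{\e^{-(p-1)},\e^{-m(q-1)/(q+1)}\}
\quad\mbox{if}\ \int_\R g(x)dx=0.
\end{equation}
The symbol $\sim$ means that the ratio of the two sides
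lies between positive constants independent of $\e$.
The lower bound in (\ref{lifespan_non-zero}) holds for every $g$.
These estimates are due to Morisawa, Sasaki and Takamura \cite{MST},
who proved the upper bound in (\ref{lifespan_zero}) for a special class of data.

Each nonlinear term had been studied separately before.
For $B=0$ the sharp order of the lifespan is $\e^{-(p-1)}$;
see Zhou \cite{Zhou01} and Kitamura, Morisawa and Takamura \cite{KMT}.
For $A=0$, Zhou \cite{Zhou92} found the order $\e^{-(q-1)/2}$,
which becomes $\e^{-q(q-1)/(q+1)}$ when $g$ has zero total integral.
In the range $(q+1)/2<p<q$, the lifespan in (\ref{lifespan_zero})
is shorter than the one for either term alone.
This is the \lq\lq combined effect", discovered in higher dimensions by Han and Zhou \cite{HZ14};
see also Hidano, Wang and Yokoyama \cite{HWY16}.

The existence proof in \cite{MST} follows John's method \cite{John79}.
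It uses two different weighted $L^\infty$ spaces, according to the total integral of $g$,
and estimates the iterates, their derivatives and the differences of both in each space.
The blow-up proof combines the theorems for a single nonlinear term with a pointwise iteration.
Kido, Sasaki, Takamatsu and Takamura \cite{KSTT} extended this scheme to terms of product type.
In the range of the combined effect, blow-up can also be derived from
the functional method of \cite{HZ14} and the improved Kato's lemma \cite{Takamura15},
as explained in the survey \cite{survey}.
For smooth nonlinear terms, Takamatsu \cite{Takamatsu} incorporated the combined effect
into the general theory of Li, Yu and Zhou \cite{LYZ92},
using weighted $L^\infty$ bounds and higher order energy estimates.

Our proof is based on one quantity, the space-time integral of the nonlinear term.
For existence, we take the nonlinear term itself as the unknown
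and measure it in $L^1\cap L^\infty(\R)$.
The $L^1$ norm records the concentration of $u_t$ near the light cone,
so that no characteristic weight is needed.
A single inequality, (\ref{condition}) below, then gives every lower bound.
The convergence of the iteration and the regularity of its limit impose no further condition.
For blow-up, we show that one characteristic strip contributes
at least $c(\e^p+\e^q)t$ to $u(0,t)$,
and that a positive value $\sigma$ of $u(0,t)$ doubles within time $C\sigma^{-(q-1)/2}$.
We use no result on nonlinear wave equations and no lemma of Kato's type.

Several ingredients are borrowed.
The separate treatment of the free solution and of the interior domain $D$ below
is taken from \cite{MST}.
So is the use of a lower bound of $u_t$ near the light cone
to produce the term $\e^pt$, an idea which goes back to \cite{HZ14}.
The ordinary differential inequality along a characteristic
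is that of \cite{Zhou01, KMT, MST}.
Kaabi \cite{Kaabi} has run it, for a different equation,
from the sign of $g+f'$ at one point, as we do here.
Lebesgue norms in $x$ already appear in the general theory \cite{LYZ92},
and monotonicity in light cones is familiar from
Caffarelli and Friedman \cite{CF85}.
The exponential norm in the contraction argument is Bielecki's \cite{Bielecki},
and our regularity argument is the usual proof
that a fixed point depends differentiably on a parameter.

Section 2 fixes the notation and states the results as four theorems.
The two existence theorems are reduced in Section 3 to one proposition,
which is proved in Section 4.
Section 5 contains the proofs of the two blow-up theorems.

\section{Preliminaries and main results}

We always assume that $p,q>1$, $A,B>0$ and
\begin{equation}
\label{data}
(f,g)\in C_0^2(\R)\times C_0^1(\R),\quad
\mbox{supp}\ f\cup\mbox{supp}\ g\subset[-R,R],\quad R\ge1.
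\end{equation}
The constants $c$ and $C$ in the theorems depend only on $f,g,p,q,A,B,R$. Set
\[
N(u,w):=A|w|^p+B|u|^q,\qquad \mu:=\frac12\int_\R g(x)dx.
\]
Note that $N\in C^1(\R^2)$.
The free solution and its time derivative are
\[
\begin{array}{l}
\d u^0(x,t):=\frac12\{f(x+t)+f(x-t)\}+\frac12\int_{x-t}^{x+t}g(y)dy,\\[3mm]
\d u^0_t(x,t)=\frac12\{(g+f')(x+t)+(g-f')(x-t)\}.
\end{array}
\]
Both vanish for $|x|\ge t+R$, and
\begin{equation}
\label{Huygens}
u^0\equiv\mu\quad\mbox{in}\ D:=\{(x,t):t-|x|\ge R\}.
\end{equation}
Let $\Delta(x,t):=\{(y,s):0\le s\le t-|x-y|\}$ be the backward triangle with vertex $(x,t)$.
For a continuous function $F$, define
\[
\begin{array}{l}
\d L(F)(x,t):=\frac12\iint_{\Delta(x,t)}F(y,s)dyds,\\[3mm]
\d L'(F)(x,t):=\p_tL(F)(x,t)=\frac12\int_0^t\{F(x+t-s,s)+F(x-t+s,s)\}ds.
\end{array}
\]
By d'Alembert's formula, any classical solution of (\ref{IVP}) satisfies
\begin{equation}
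\label{Duhamel}
u=\e u^0+L(F),\quad u_t=\e u^0_t+L'(F)\quad\mbox{with}\ F=N(u,u_t).
\end{equation}
Conversely, let $F$ and $F_x$ be continuous in $\R\times[0,T]$ and put $u=\e u^0+L(F)$. Then
\begin{equation}
\label{linear}
(u_t\pm u_x)(x,t)=\e(g\pm f')(x\pm t)+\int_0^tF(x\pm(t-s),s)ds.
\end{equation}
The right-hand sides are of class $C^1$.
Hence $u\in C^2(\R\times[0,T])$, and $u$ solves $u_{tt}-u_{xx}=F$ with the data $(\e f,\e g)$.

\vskip10pt
We state (\ref{lifespan_non-zero}) and (\ref{lifespan_zero})
in the same order as Theorems 2.1--2.4 of \cite{MST}.

\begin{thm}
\label{thm:lower_non-zero}
Assume (\ref{data}).
There is a constant $c>0$ such that (\ref{IVP}) has a classical solution on $[0,T]$
whenever $0<\e\le1$ and
\begin{equation}
\label{lower_non-zero}
T\le c\min\{\e^{-(p-1)},\e^{-(q-1)/2}\}.
\end{equation}
\end{thm}

\begin{thm}
\label{thm:lower_zero}
Assume (\ref{data}) and $\mu=0$.
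There is a constant $c>0$ such that (\ref{IVP}) has a classical solution on $[0,T]$
whenever $0<\e\le1$ and
\begin{equation}
\label{lower_zero}
T\le c\min\{\e^{-(p-1)},\e^{-m(q-1)/(q+1)}\}.
\end{equation}
\end{thm}

\begin{thm}
\label{thm:upper_non-zero}
Assume (\ref{data}) and $\mu>0$.
There is a constant $C>0$ such that (\ref{IVP}) has no classical solution on $[0,T]$
whenever $0<\e\le1$ and
\[
T\ge C\min\{\e^{-(p-1)},\e^{-(q-1)/2}\}.
\]
\end{thm}

\begin{thm}
\label{thm:upper_zero}
Assume (\ref{data}), $\mu=0$ and $(f,g)\not\equiv(0,0)$.
There is a constant $C>0$ such that (\ref{IVP}) has no classical solution on $[0,T]$
whenever $0<\e\le1$ and
\[
T\ge C\min\{\e^{-(p-1)},\e^{-m(q-1)/(q+1)}\}.
\]
\end{thm}

\begin{rem}
Each of $p-1\le(q-1)/2$ and $p-1\le p(q-1)/(q+1)$ is equivalent to $p\le(q+1)/2$,
while $p\ge q$ implies $p-1>q(q-1)/(q+1)$.
Thus the minimum in (\ref{lower_non-zero}) switches at $p=(q+1)/2$,
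and the one in (\ref{lower_zero}) equals
\[
\left\{
\begin{array}{ll}
\e^{-(p-1)} & \mbox{for}\ p\le(q+1)/2,\\
\e^{-p(q-1)/(q+1)} & \mbox{for}\ (q+1)/2\le p\le q,\\
\e^{-q(q-1)/(q+1)} & \mbox{for}\ p\ge q.
\end{array}
\right.
\]
The four theorems therefore contain those of \cite{MST}.
Theorem \ref{thm:upper_zero} is stronger than its counterpart there,
which requires $g\equiv0$, $f\ge0$ and $f'<0$ in $(0,R)$.
For $\mu<0$ only the lower bound is asserted, as in the theorems of \cite{MST}.
\end{rem}

\section{Proofs of Theorem \ref{thm:lower_non-zero} and Theorem \ref{thm:lower_zero}}

For a function $v$ on $\R$, write
\[
\|v\|:=\max\{\|v\|_{L^1(\R)},\|v\|_{L^\infty(\R)}\},
\]
and set
\[
M:=1+\|f\|+\|f'\|+\|g\|,\qquad K:=AM^p+4RBM^q.
\]
Then $|\mu|$, $|u^0(x,t)|$ and $\|u^0_t(\cdot,t)\|$ are at most $M-1$.
Both theorems are consequences of the following criterion,
whose proof is given in Section 4.

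\begin{prop}
\label{prop:existence}
Assume (\ref{data}). Let $T>0$ and $0<\delta\le\e\le1$ satisfy
\begin{equation}
\label{condition}
K\e^mT+2BT^2(|\mu|\e+\delta)^q\le\delta.
\end{equation}
Then (\ref{IVP}) has a classical solution on $[0,T]$.
\end{prop}

Since $(q-1)/2$ and $m(q-1)/(q+1)$ are smaller than $q-1$,
each of (\ref{lower_non-zero}) and (\ref{lower_zero}) implies $\e^{m-1}T\le c$.

\vskip10pt
\noindent{\bf Proof of Theorem \ref{thm:lower_non-zero}.}
Take $\delta=\e$.
The left-hand side of (\ref{condition}), divided by $\delta$, is at most
\[
K\e^{m-1}T+2BM^q\e^{q-1}T^2\le Kc+2BM^qc^2.
\]
This is less than $1$ for small $c$.
\hfill$\Box$

\vskip10pt
\noindent{\bf Proof of Theorem \ref{thm:lower_zero}.}
Take $\delta=2K\e^mT$. Then $\delta\le2Kc\e\le\e$ for small $c$.
As $\mu=0$, the left-hand side of (\ref{condition}), divided by $\delta$, equals
\[
\frac12+2B(2K)^{q-1}\e^{m(q-1)}T^{q+1}\le\frac12+2B(2K)^{q-1}c^{q+1}.
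\]
This is again less than $1$ for small $c$.
\hfill$\Box$

\section{Proof of Proposition \ref{prop:existence}}

We look for a fixed point of the map
\[
\Phi(F):=N(u,w),\quad\mbox{where}\quad u:=\e u^0+L(F),\quad w:=\e u^0_t+L'(F),
\]
in the set
\[
\begin{array}{ll}
X:=\{F\in C(\R\times[0,T]):& F(x,t)=0\ \mbox{for}\ |x|\ge t+R,\\
& \|F(\cdot,t)\|\le\delta/T\ \mbox{for}\ 0\le t\le T\}.
\end{array}
\]

\vskip10pt
\noindent{\bf The invariance of the set.}
Let $F\in X$. Then $u$, $w$ and $\Phi(F)$ are continuous and vanish for $|x|\ge t+R$.
The norm $\|\cdot\|$ is invariant under translations, so the definitions of $L$ and $L'$ give
\[
|L(F)(x,t)|,\ \|L'(F)(\cdot,t)\|\le\int_0^t\|F(\cdot,s)\|ds\le\delta.
\]
By $\delta\le\e$ and (\ref{Huygens}), it follows that
\begin{equation}
\label{bounds}
\|w(\cdot,t)\|\le M\e,\qquad|u|\le M\e,\qquad|u|\le|\mu|\e+\delta\ \mbox{in}\ D.
\end{equation}
At each time $t\le T$, the section of $D$ has length at most $2T$,
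and the rest of $[-t-R,t+R]$ has length at most $4R$.
Since $4R\ge1$, we obtain
\begin{equation}
\label{apriori}
\begin{array}{l}
\big\||w(\cdot,t)|^p\big\|\le(M\e)^p,\\[1mm]
\big\||u(\cdot,t)|^q\big\|\le4R(M\e)^q+2T(|\mu|\e+\delta)^q.
\end{array}
\end{equation}
Therefore, by (\ref{condition}),
\[
\|\Phi(F)(\cdot,t)\|\le K\e^m+2BT(|\mu|\e+\delta)^q\le\delta/T.
\]
Thus $\Phi$ maps $X$ into itself.
This is the only step in which (\ref{condition}) is used.

\vskip10pt
\noindent{\bf The existence of a fixed point.}
By (\ref{bounds}), the pair $(u,w)$ takes its values in the square $[-M,M]^2$.
Choose $\lambda\ge1$ such that $|N_u|+|N_w|\le\lambda/2$ on this square.
Let $Y$ be the Banach space of bounded continuous functions on $\R\times[0,T]$ with the norm
\[
\|F\|_Y:=\sup_{(x,t)\in\R\times[0,T]}e^{-\lambda t}|F(x,t)|.
\]
Convergence in $Y$ is uniform convergence, so $X$ is a non-empty closed subset of $Y$.
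Both $\int_0^t(t-s)e^{\lambda s}ds$ and $\int_0^te^{\lambda s}ds$
are at most $e^{\lambda t}/\lambda$. Hence
\begin{equation}
\label{Bielecki}
\|L(F)\|_Y,\ \|L'(F)\|_Y\le\lambda^{-1}\|F\|_Y\quad\mbox{for}\ F\in Y.
\end{equation}
The mean value theorem now yields
\[
\|\Phi(F)-\Phi(G)\|_Y\le\frac12\|F-G\|_Y\quad\mbox{for}\ F,G\in X,
\]
so that there is $F\in X$ with $F=\Phi(F)=N(u,w)$.

\vskip10pt
\noindent{\bf The regularity of the fixed point.}
For $h\neq0$, put $\p^hv(x,t):=\{v(x+h,t)-v(x,t)\}/h$.
Let $(\alpha_h,\beta_h)(x,t)$ be the average of $\nabla N$
over the segment from $(u,w)(x,t)$ to $(u,w)(x+h,t)$.
Then $\p^hF=\alpha_h\p^hu+\beta_h\p^hw$.
Since $\p^h$ commutes with $L$ and $L'$, this reads
\begin{equation}
\label{quotient}
(I-P_h)\p^hF=\e(\alpha_h\p^hu^0+\beta_h\p^hu^0_t),
\quad\mbox{where}\ P_h:=\alpha_hL+\beta_hL'.
\end{equation}
By (\ref{Bielecki}) and the choice of $\lambda$,
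the operator $P_h$ on $Y$ has norm at most $1/2$.

The functions $u,w,u^0_x,u^0_{tx}$ are continuous with compact support in $\R\times[0,T]$,
and $\nabla N$ is continuous.
Therefore $\alpha_h$, $\beta_h$, $\p^hu^0$ and $\p^hu^0_t$ converge uniformly as $h\to0$.
It follows that the right-hand side of (\ref{quotient}) converges in $Y$,
and that $P_h$, hence also $(I-P_h)^{-1}=\sum_{k\ge0}P_h^k$, converges in the operator norm.
So $\p^hF$ converges in $Y$, which means that $F_x$ exists and is continuous.

By (\ref{linear}), we have $u\in C^2(\R\times[0,T])$ and $u_{tt}-u_{xx}=F=N(u,w)$
with the required data.
Since $w=u_t$, the proposition is proved.
\hfill$\Box$

\begin{rem}
We have used only $N\in C^1(\R^2)$ and $|N(u,w)|\le A|w|^p+B|u|^q$.
Thus Theorems \ref{thm:lower_non-zero} and \ref{thm:lower_zero} also hold for
the nonlinear term $u_t^p+u^q$ with integers $p,q\ge2$.
Moreover, by (\ref{bounds}), the first line of (\ref{apriori}) remains true
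for $|w|^{p_1}|u|^{p_2}$ with $p_1,p_2>1$ and $p_1+p_2=p$.
Hence the same proof gives the lower bounds of \cite{KSTT}.
\end{rem}

\section{Proofs of Theorem \ref{thm:upper_non-zero} and Theorem \ref{thm:upper_zero}}

We treat both theorems together.
Assume that $\mu\ge0$ and $(f,g)\not\equiv(0,0)$.
Let $u$ be a classical solution on $[0,T]$ with $T\ge20R$, and put $F:=N(u,u_t)\ge0$.
The positive constants $C_j$ below are independent of $\e$, $T$ and $u$.

If $g+|f'|\le0$ everywhere, then $\mu\ge0$ forces $g\equiv f'\equiv0$, and so $f\equiv0$.
Hence $g+|f'|>0$ somewhere.
After replacing $x$ with $-x$ if necessary, we find $a,\ell>0$ and $x_0$ such that
\[
g-f'\ge2a\quad\mbox{on}\ J:=[x_0-2\ell,x_0+2\ell]\subset[-R,R].
\]
In the strip
\[
S:=\{(x,t):x-t\in J,\ R\le t\le T\}
\]
we have $x+t\ge R$, so that $u^0_t\ge a$. Thus (\ref{Duhamel}) gives
\begin{equation}
\label{strip}
u_t(x,t)\ge a\e+\frac12\int_0^tF(x-t+s,s)ds\ge a\e\quad\mbox{in}\ S.
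\end{equation}

\vskip10pt
\noindent{\bf The estimate along the strip.}
For $R\le t\le T$, set
\[
z(t):=a\e+\frac A2\int_R^t|u_t(x_0+s,s)|^pds.
\]
By (\ref{strip}), $u_t(x_0+t,t)\ge z(t)>0$, whence $z'\ge(A/2)z^p$. Integration yields
\[
0<z(T)^{1-p}\le(a\e)^{1-p}-\frac{(p-1)A}{2}(T-R).
\]
As $T-R\ge T/2$, we obtain
\begin{equation}
\label{upper_p}
T\le C_1\e^{-(p-1)}.
\end{equation}

\vskip10pt
\noindent{\bf The estimate across the strip.}
Put $t_0:=T/2\ge10R$ and let $2R\le y\le(t_0-R)/2$.
The vertical segment $\{(y,s):y-s\in J\}$ has length $4\ell$.
On it we have $|s-y|\le R$, so it lies in $S\cap\Delta(0,t_0)$, and $u_t\ge a\e$ there.
If $u\ge0$ at its midpoint, then $u\ge a\ell\e$ on its top quarter.
Otherwise $u\le-a\ell\e$ on its bottom quarter.
In either case, the integral of $F$ over the segment is at least
\[
4\ell A(a\e)^p+\ell B(a\ell\e)^q\ge C_2\e^m.
\]
The variable $y$ ranges over an interval of length $(t_0-5R)/2\ge T/8$.
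Hence (\ref{Huygens}) and (\ref{Duhamel}) imply
\begin{equation}
\label{seed}
\sigma_0:=u(0,t_0)\ge\mu\e+\frac{C_2}{16}\e^mT>0.
\end{equation}

\vskip10pt
\noindent{\bf The doubling argument.}
Suppose that $R\le t<t+\tau\le T$ and $u(0,t)\ge\sigma>0$. The square
\[
Q:=\{(y,s):t+|y|\le s\le t+\tau-|y|\}\subset D\cap\Delta(0,t+\tau)
\]
has area $\tau^2/2$.
For $(y,s)\in Q$, the triangle $\Delta(y,s)$ contains $\Delta(0,t)$.
Since $u=\mu\e+L(F)$ in $D$ and $F\ge0$, we get $u\ge u(0,t)\ge\sigma$ in $Q$. Therefore
\[
u(0,t+\tau)\ge\frac B2\iint_Q|u|^qdyds\ge\frac B4\tau^2\sigma^q,
\]
and the right-hand side equals $2\sigma$ for $\tau=(8/B)^{1/2}\sigma^{-(q-1)/2}$.

Now define
\[
t_{k+1}:=t_k+(8/B)^{1/2}(2^k\sigma_0)^{-(q-1)/2}\quad(k=0,1,2,\ldots).
\]
By induction, $u(0,t_k)\ge2^k\sigma_0$ as long as $t_k\le T$.
But $u(0,\cdot)$ is bounded on $[0,T]$, so $t_k>T$ for some $k$.
Summing the geometric series, we find $T/2\le C_3\sigma_0^{-(q-1)/2}$.
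Together with (\ref{seed}), this gives
\begin{equation}
\label{upper_q}
\mu\e+\e^mT\le C_4T^{-2/(q-1)}.
\end{equation}

\vskip10pt
\noindent{\bf Conclusion of the proofs.}
If $\mu>0$, the first term in (\ref{upper_q}) yields $T\le C_5\e^{-(q-1)/2}$.
If $\mu=0$, the second one yields $T\le C_5\e^{-m(q-1)/(q+1)}$.
In both cases (\ref{upper_p}) also holds.
The minima in Theorems \ref{thm:upper_non-zero} and \ref{thm:upper_zero}
are at least $1$ for $0<\e\le1$.
Hence both theorems hold with any $C>\max\{20R,C_1,C_5\}$.
\hfill$\Box$

\end{document}
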